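# Empirical risk minimization is a minimax optimal proper learner for every class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider distribution-free regression with the squared loss, a class F of functions bounded by 1, and responses in [−B,B] with B>1. We prove that empirical risk minimization (ERM) is minimax optimal, up to a constant factor, among all procedures that return an element of F. This holds for every class, convex or not, and every sample size, both in expectation and with high probability. The constants are absolute for B≥2, and the statement is false for B=1. The optimal rate is the worst-case bias of the minimal training error, which we show is equivalent to an offset Rademacher complexity. The results extend to the logistic loss, and the minimax lower bound holds for every bounded loss.

## 1. Introduction

### 1.1 Setting

Let (ℓ_f)_{f∈F} be a uniformly bounded family of loss functions. For a distribution P, put

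$$H(P)=\inf_{f\in F}P\ell_f,\qquad e_P(f)=P\ell_f-H(P).$$

Let P_n be the empirical measure of n independent draws from P. A *proper learner* is a possibly randomized rule that maps the sample to some f̂∈F. The minimax excess risk is

$$V_n=\inf_{\hat f}\sup_P\mathbb E\,e_P(\hat f).$$

Let V_n(δ) be the infimum of those η for which some proper learner satisfies ℙ(e_P(f̂)>η)≤δ for all P.

We treat all versions of ERM at once through the nonnegative random variable

$$U_n=\sup_{f\in F}\,[e_P(f)-2e_{P_n}(f)].$$

Every empirical minimizer has excess risk at most U_n. Every α-approximate empirical minimizer has excess risk at most U_n+2α.

Our complexity measure is the bias of the minimal training error:

$$J_n(P)=H(P)-\mathbb E H(P_n),\qquad J_n=\sup_P J_n(P).$$

We assume throughout that the loss class is pointwise separable and that learners are jointly measurable.

### 1.2 Previous results

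For binary classification, ERM is minimax optimal for every class, and the rate is determined by the VC dimension [24, 23]. For the squared loss, I know of no comparable theorem. The closest results are the following.

* **Non-convex classes.** Slow rates caused by non-convexity were established in [11, 16]. Lecué and Mendelson [9] proved a lower bound for ERM, for large n, proportional to n^{-1/2}𝔼 sup_{q∈Q}G_q. Here Q is the set of excess losses of the risk minimizers and G is the canonical Gaussian process. Their bound also contains an oscillation factor, and they note that it need not match the upper bounds.
* **Upper bounds.** Localized and offset Rademacher complexities bound the excess risk [3, 8, 12].
* **Entropy lower bounds.** General minimax lower bounds use packing numbers, and match the upper bounds only under additional assumptions; see [10] and the discussion in [2]. The lower bounds of [19] concern particular classes with a prescribed entropy.
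* **Offset lower bounds.** Liang, Rakhlin and Sridharan [12, Theorem 13] bound the minimax risk below by a difference of two offset complexities, which may be vacuous. The offset lower bound in [6] concerns an online game.
* **General losses.** Learnability is known to imply J_n→0, with a polynomial loss in the rate [22]. Local minimax risk for linear stochastic optimization is studied in [25].

In well-specified models, ERM can be suboptimal by a power of n, even for convex classes [4, 5]. Theorem 2 shows that this cannot happen when the worst case is taken over all distributions.

### 1.3 New results

**Theorem 1 (any loss).** There are absolute constants c>0 and L₀∈ℕ such that V_n≥cJ_n for every loss class and every n. More precisely, for every P and every proper learner,

$$\sup_{P'}\mathbb E\,e_{P'}(\hat f)\ \ge\ \tfrac12 J_{L_0n}(P),$$

where P′ ranges over distributions with at most L₀n atoms.

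The other results concern the **regression setting**. Here F consists of functions f:𝒳→[−1,1], the labels lie in a set 𝒴 with {−1,1}⊂𝒴⊂[−1,1], and

$$\ell_f(x,y)=\psi(f(x))-yf(x).$$

We assume that ψ is convex and differentiable on [−1,1], that ψ′ is β-Lipschitz, and that |ψ′|≤1−γ for some γ∈(0,1]. Up to scaling and terms independent of f, this includes:

* the squared loss with |Y|≤B, where B>1: take y=Y/B and ψ(u)=u²/(2B), so that γ=1/2 and β=1 work for all B≥2;
* the logistic loss log(1+e^{−ayu}) with y=±1: take ψ(u)=(2/a)log cosh(au/2);
* the absolute and zero–one losses with y=±1: take ψ=0.

From now on, c, C and the constants in ≍ depend only on γ and β. **They never depend on F or n.**

Given z_i=(x_i,y_i), i≤n, with empirical measure ν, identify each function with its vector of values at these points. Put ⟨a,b⟩=n^{-1}∑a_ib_i and ‖a‖²=⟨a,a⟩. For ε uniform on {−1,1}ⁿ, define

$$\mathcal R_n(K)=\sup_{z_1,\dots,z_n\in\mathcal X\times\{\pm1\}}\mathbb E\sup_{f\in F}\,[K\langle\varepsilon,f\rangle-e_\nu(f)].$$

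**Theorem 2 (optimality of ERM).** In the regression setting, for every F and n,

$$V_n\ \asymp\ \sup_P\mathbb E\,U_n\ \asymp\ J_n\ \asymp\ \mathcal R_n(6).$$

For a function h with Ph=0 and |h|≤1, put

$$\Gamma(P,h)=2H(P)-H((1+h)P)-H((1-h)P),$$

$$\omega(r)=\sup\{\Gamma(P,h):\ Ph=0,\ |h|\le\tfrac12,\ Ph^2\le r\}.$$

**Theorem 3 (optimality at high confidence).** There is δ₀=δ₀(γ,β)>0 such that, for every F, n and δ≤δ₀,

$$V_n(\delta)\asymp J_n+\omega\Big(\frac{\log(1/\delta)}n\Big),\qquad \sup_P\mathbb P\big(U_n>C\,V_n(\delta)\big)\le\delta .$$

Section 7 draws two consequences. The classical localized Rademacher bound is the minimax rate of proper learning for every convex class. The Gaussian complexity in [9] is an obstruction for all proper learners, with no oscillation factor.

The main step is the inequality 𝓡_n(K)≤C_KJ_n, proved in Section 4. Its difficulty is that F has no convexity or scaling structure, so one cannot simply trade the size of the noise against the size of the offset.

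## 2. The lower bound for an arbitrary loss

Fix P and let Z₁,…,Z_m be independent with law P. For a∈[0,∞)^m, define

$$\Psi(a)=\mathbb E\sup_f\Big[\sum_i a_i\big(P\ell_f-\ell_f(Z_i)\big)-e_P(f)\Big].$$

This function is convex and symmetric, and Ψ(0)=0. By Jensen's inequality, setting one coordinate to zero cannot increase Ψ. Convexity then shows that Ψ is nondecreasing in each coordinate.

If ∑a_i=1, then Ψ(a)=H(P)−𝔼H(∑a_iδ_{Z_i}). Averaging over permutations gives, for k≤m,

$$\Psi(a)\ge J_k(P)\quad\text{if }\textstyle\sum a_i=1\text{ and }a\text{ has at most }k\text{ nonzero entries.}\tag{1}$$

**Lemma 4.** For 1≤k≤m, we have J_m≤J_k≤14(m/k)^{20}J_m.

*Proof.* The first inequality follows from (1).

For the second, let m≥2 and resample m times from P_m, obtaining weights a. Then

$$\mathbb E\Psi(a)=J_m(P)+\mathbb EJ_m(P_m)\le2J_m.$$

The expected number of nonzero weights is m(1−(1−1/m)^m)≤3m/4. By Markov's inequality, this number is at most 7m/8 with probability at least 1/7. Hence (1) gives J_{⌊7m/8⌋}≤14J_m. Iterate, using log 14/log(8/7)<20. ∎

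*Proof of Theorem 1.* Let L₀=⌈8e^{32}⌉ and m=L₀n. We use the Bayesian bootstrap [21] as a prior. Thus P′=∑w_iδ_{Z_i}, where w is uniform on the simplex and independent of the Z_i.

Generate the learner's sample by drawing n indices according to w, and let N_i count the occurrences of i. Condition on these indices, the observed Z_i, and the learner's randomness. Then w_i has mean (1+N_i)/(m+n), and the unobserved Z_i have law P and are independent of w. With

$$u_i=\frac{1+N_i}{m+n}\mathbf 1_{\{N_i\ge1\}}\le\frac{2N_i}m,$$

we obtain

$$\mathbb E P'\ell_{\hat f}=\mathbb E\Big[P\ell_{\hat f}-\sum_i u_i\big(P\ell_{\hat f}-\ell_{\hat f}(Z_i)\big)\Big]\ge H(P)-\mathbb E\Psi(u).$$

Also 𝔼H(P′)=H(P)−𝔼Ψ(w). Therefore

$$\mathbb E\,e_{P'}(\hat f)\ge\mathbb E\Psi(w)-\mathbb E\Psi(2N/m).\tag{2}$$

To compare these terms, write w_i=E_i/S, where the E_i are independent standard exponential variables and S=∑E_i. The variables G_i=⌊E_i/32⌋ are independent and geometric, and are independent of the remainders E_i−32G_i.

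Given ∑G_i=k, the vector G is uniform among nonnegative integer vectors with sum k. This is also the law of the index counts after k draws from w. So for k≥n it stochastically dominates N coordinatewise.

The event Ω={∑G_i≥n, S≤4m} is determined by ∑G_i and the remainders. Markov's inequality gives ℙ(S>4m)≤1/4. The sum ∑G_i dominates a binomial variable with mean me^{−32}≥8n, so Chebyshev's inequality gives ℙ(∑G_i<n)≤1/4. Thus ℙ(Ω)≥1/2.

On Ω we have w≥8G/m. By monotonicity and convexity,

$$\mathbb E\Psi(w)\ge\tfrac12\mathbb E\Psi(8N/m)\ge2\,\mathbb E\Psi(2N/m).$$

Now (2) and (1) give 𝔼e_{P′}(f̂)≥½𝔼Ψ(w)≥½J_m(P). Take the supremum over P and apply Lemma 4. ∎

## 3. Tools for the regression setting

We may assume ψ(0)=0 and β≥1. Then |ℓ_f|≤2, and for y=±1,

$$\gamma|f(x)-f'(x)|\le|\ell_f(x,y)-\ell_{f'}(x,y)|\le2|f(x)-f'(x)|.\tag{3}$$

The upper bound holds for all y∈[−1,1].

Replacing Y by a random sign with conditional mean Y preserves all risks. By concavity of H, it can only increase J_n(P). So **J_n does not depend on 𝒴**.

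Let D=sup_x sup_{f,f′}|f(x)−f′(x)|. Everything is trivial if D=0, so assume D>0. Fix x, and put φ(a)=sup_f[af(x)−ψ(f(x))]. This convex function has slope sup_f f(x) on [1−γ,1] and slope inf_f f(x) on [−1,γ−1]. Hence, for 1−γ≤a≤1,

$$\varphi(a)+\varphi(-a)-2\varphi(0)\ge(a-1+\gamma)\sup_{f,f'}|f(x)-f'(x)|.\tag{4}$$

Taking a=1 and uniformly random labels at x gives J₁≥γD/2. In particular, every J_m is positive.

We will use that the relative entropy between random signs with means a and b is at most (a−b)²/(1−b²).

**Flipping.** A random sign with mean a can be turned into one with mean b∈(−1,1) by flipping it with probability at most |a−b|/(1−|b|), whatever its value. If a>b, flip the value +1 with probability (a−b)/(1+a). The other case is symmetric.

The next lemma is a version of Marton's coupling [14].

**Lemma 5.** Let ε be a random vector in {−1,1}ⁿ with any law, and let 𝒢 be a σ-field. Put κ=𝔼 KL(law(ε|𝒢) ‖ uniform). There is a uniform sign vector ε′, independent of 𝒢, such that every bounded σ(ε,𝒢)-measurable vector h satisfies

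$$\mathbb E\langle\varepsilon-\varepsilon',h\rangle\le\big(8\kappa\,\mathbb E\|h\|^2/n\big)^{1/2}.$$

If h is 𝒢-measurable, the left side equals 𝔼⟨ε,h⟩.

*Proof.* Put b_i=𝔼[ε_i|𝒢,ε₁,…,ε_{i−1}]. The chain rule and Pinsker's inequality give ∑𝔼b_i²≤2κ.

Using fresh randomness, flip each ε_i so that its conditional mean changes from b_i to 0. The resulting vector ε′ is uniform and independent of 𝒢, and ℙ(ε_i≠ε′_i|ε,𝒢)≤|b_i|. So the left side is at most (2/n)∑𝔼|b_ih_i|. Apply Cauchy–Schwarz. ∎

For any function θ:𝒳→[−1,1], put

$$b_f=\psi(f)-\psi(\theta)-\psi'(\theta)(f-\theta)\ge0,\qquad B_\theta(f)=\frac1n\sum_i b_f(x_i).$$

**Lemma 6.** For uniform ε,

$$\mathbb E\sup_{f\in F}\big[\tfrac\gamma2\langle\varepsilon,f-\theta\rangle-B_\theta(f)\big]\le J_n.$$

*Proof.* Let π=1−(1−1/n)ⁿ≥1/2 and a=γ/(2π). Let P be the law of (x_I, ψ′(θ(x_I))+aσ), where I is a uniform index and σ is an independent uniform sign. These labels lie in [−1,1], and H(P)≥Pℓ_θ. Therefore

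$$J_n\ge\mathbb E\sup_fP_n(\ell_\theta-\ell_f)=\mathbb E\sup_f\frac1n\sum_{k=1}^n\big[a\sigma_k(f-\theta)(x_{I_k})-b_f(x_{I_k})\big].$$

Realize the signs by setting σ_k=ε_i at the first occurrence of index i, and using fresh signs otherwise. Given ε, the average has conditional mean aπ⟨ε,f−θ⟩−B_θ(f). Apply Jensen's inequality. ∎

## 4. The offset complexity is bounded by the bias

**Proposition 7.** For each K≥1 there is C_K=C(K,γ,β) such that 𝓡_n(K)≤C_KJ_n for every F and n.

*Proof.* We will choose integers q and L depending only on K, γ and β. If n<L, then 𝓡_n(K)≤KD/2≤KJ₁/γ, and Lemma 4 finishes the proof. So assume n≥L, and put m=⌈n/L⌉≤2n/L.

Fix z₁,…,z_n with labels ±1. Restrict F to the points x_i and take its closure, so that extrema are attained. This does not change H on distributions supported on these points.

Let g=g(ε) maximize K⟨ε,f⟩−e_ν(f), and put

$$\rho=\mathbb E\,e_\nu(g),\qquad A=\rho+J_m>0.$$

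We must bound K𝔼⟨ε,g⟩−ρ. We do so by estimating g from noisy observations that reveal little about ε.

All these observations are generated from g using fresh randomness. For a σ-field 𝒢 of observations, write d(𝒢)=𝔼‖g−𝔼[g|𝒢]‖². Let I(𝒢) be the mutual information between ε and 𝒢. It equals the quantity κ of Lemma 5.

### Step 1. The bias controls a sum of estimation errors

This step is a bounded-noise analogue of the area identities used in [26, 18, 13]. Perturbing the objective towards a chosen function also appears in [16, 9].

For 0≤s≤1/16, define observations S^s=(Z_k,ξ_k)_{k≤m}. The Z_k are independent draws from ν, independent of ε; let X_k denote their first coordinates. Given g and the Z_k, the ξ_k are independent signs with means

$$\frac{2s\,\ell_g(Z_k)}{1-4s}\in[-\tfrac13,\tfrac13].$$

With s_j=2^{−j}, we claim that

$$\sum_{j\ge4}s_j\,d(S^{s_j})\le CA.\tag{5}$$

Put ζ_k^s=2sℓ_g(Z_k)−(1−4s)ξ_k and Δ_k(f)=ℓ_f(Z_k)−ℓ_g(Z_k). Define

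$$\Lambda_s(f)=\frac1m\sum_k\big[(1+\zeta_k^s)\Delta_k(f)+s\Delta_k(f)^2\big],\qquad a(s)=-\mathbb E\min_f\Lambda_s(f).$$

Since Λ_s(g)=0, we have a(s)≥0. Up to terms independent of f, the k-th summand equals

$$(1-(1-4s)\xi_k)\,\ell_f(Z_k)+s\,\ell_f(Z_k)^2.$$

So we can choose a minimizer f_s that is a function of S^s alone.

*Comparing two values of s.* Given g and the Z_k, the ζ_k^s are independent and centered. Their two possible values are

$$-1+s(4+2\ell_g(Z_k))\qquad\text{and}\qquad1-s(4-2\ell_g(Z_k)).$$

Both move outwards as s decreases. For s′<s, we may therefore generate ζ_k^{s′} by rounding ζ_k^s to the two new values, independently and without bias. This produces the correct law, because a centered two-point law is determined by its support. Evaluating Λ_{s′} at f_s gives

$$a(s')-a(s)\ge(s-s')\,\frac1m\sum_k\mathbb E\Delta_k(f_s)^2.\tag{6}$$

*Bounding the right side below.* Let S_{−k} be S^s without its k-th observation. Let τ_k be the value of f_s(X_k) obtained when ξ_k is replaced by +1. It is a function of (S_{−k},Z_k).

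Given (g,S_{−k},Z_k), the event ξ_k=+1 has probability at least 1/3. Moreover, Z_k is independent of (g,S_{−k}). By (3),

$$\mathbb E\Delta_k(f_s)^2\ge\frac{\gamma^2}3\mathbb E(\tau_k-g(X_k))^2\ge\frac{\gamma^2}3d(S_{-k})\ge\frac{\gamma^2}3d(S^s).$$

Apply (6) with s=s_j and s′=s_{j+1}, and sum over j. Since (6) also gives a(s)≤a(0), the left side of (5) is at most 6a(0)/γ².

*Bounding a(0).* At s=0, the weights 1+ζ_k^0 are independent, uniform on {0,2}, and independent of g and the Z_k. Let M count the nonzero weights. Then

$$a(0)=\rho+\mathbb E\big[\tfrac{2M}mJ_M(\nu);\,M\ge1\big]\le\rho+28\big(4^{20}+m^{20}e^{-m/8}\big)J_m\le CA.$$

Here we used Lemma 4 and ℙ(M<m/4)≤e^{−m/8}. This proves (5).

### Step 2. Chaining

We chain mutual information, in the spirit of [1]. Choose N≥4 with s_N≤A. Generate S^{s_4},…,S^{s_N} independently given g. For 4≤j≤N+1, put

$$\mathcal G_j=\sigma(S^{s_i}:j\le i\le N),\quad g_j=\mathbb E[g|\mathcal G_j],\quad d_j=d(\mathcal G_j),\quad I_j=I(\mathcal G_j).$$

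The σ-field 𝒢_{N+1} is trivial, and d_{N+1}≤1. So (5) gives ∑_{j=4}^{N+1}s_jd_j≤CA.

Conditional mutual information is at most the expected relative entropy to any reference law determined by the conditioning. For S^{s_j}, use the law obtained by replacing g with g_{j+1}. This gives

$$I_j-I_{j+1}\le Cm\,s_j^2\,d_{j+1}.$$

Since ∑_{j=4}^{i}1/s_j≤2/s_i, it follows that

$$\sum_{j=4}^N\frac{I_j}{s_j}\le Cm\sum_{i=4}^Ns_id_{i+1}\le CmA.$$

The vector g_{N+1} is deterministic, and 𝔼‖g_j−g_{j+1}‖²≤d_{j+1}. Lemma 5 and Cauchy–Schwarz therefore yield

$$\mathbb E\langle\varepsilon,g_4\rangle\le\sum_{j=4}^N\Big(\frac{8I_jd_{j+1}}n\Big)^{1/2}\le CA\sqrt{m/n}.\tag{7}$$

We also have d₄≤CA and I₄≤CmA.

### Step 3. Reducing the remaining error

The bound d₄≤CA is not enough, because we need a small multiple of A. We obtain it by a pigeonhole argument resembling the pinning lemma [17, 20], followed by a coupling.

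Put p=ψ′(g). Take new observations (X_k,Y_k), k≤qm, where X_k is uniform among x₁,…,x_n and Y_k is a sign with mean p(X_k). Let ℋ_k be generated by 𝒢₄ and the first k of them. Put

$$p_k=\mathbb E[p|\mathcal H_k],\qquad v_k=\mathbb E\|p-p_k\|^2.$$

The sequence v_k is nonincreasing, and v₀≤β²d₄≤CA. So there is a deterministic r∈{0,m,…,(q−1)m} with

$$v_r-v_{r+m}\le CA/q.\tag{8}$$

Write ℋ=ℋ_r and ḡ=𝔼[g|ℋ]. The k-th observation adds at most v_{k−1}/γ to the information. Hence

$$I(\mathcal H)\le CqmA.\tag{9}$$

The range of ψ′ is a compact interval, so there is an ℋ-measurable function θ with values in [−1,1] and ψ′(θ)=p_r. Let P̄ be the law with the same design and with sign labels of mean p_r. Then H(P̄)≥P̄ℓ_θ.

For r<k≤r+m, the sign Y_k has mean p_{k−1}(X_k) given (ℋ_{k−1},X_k). Flip it to a sign Y′_k with conditional mean p_r(X_k). Given g and all the unflipped observations, the probability of a flip is at most |p_{k−1}−p_r|(X_k)/γ.

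Given ℋ, the pairs (X_k,Y′_k) are independent with law P̄. Since g∈F, the definition of J_m gives

$$\begin{aligned}J_m&\ge\frac1m\sum_k\mathbb E(\ell_\theta-\ell_g)(X_k,Y_k')\\&=\mathbb E\,\nu\big[\psi(\theta)-\psi(g)-\psi'(g)(\theta-g)\big]+\frac1m\sum_k\mathbb E(Y_k'-Y_k)(g-\theta)(X_k).\end{aligned}$$

Because ψ′ is monotone and β-Lipschitz, the expression in brackets is at least (ψ′(θ)−ψ′(g))²/(2β). So the first term is at least v_r/(2β).

In the second term we may replace θ by ḡ, since Y_k and Y′_k have the same mean given (ℋ,X_k). Also 𝔼‖p_{k−1}−p_r‖²=v_r−v_{k−1}. By Cauchy–Schwarz and (8), the second term has absolute value at most

$$\frac2\gamma\sqrt{(v_r-v_{r+m})\,d_4}\le CA/\sqrt q.$$

Thus v_r≤C(J_m+A/√q). By convexity of ψ and the identity 𝔼[p−p_r|ℋ]=0,

$$\mathbb EB_\theta(g)\le\mathbb E\langle p-p_r,g-\theta\rangle=\mathbb E\langle p-p_r,g-\bar g\rangle\le\sqrt{v_rd_4}\le C\big(\sqrt{AJ_m}+Aq^{-1/4}\big).\tag{10}$$

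### Step 4. Conclusion

Apply Lemma 5 with the σ-field ℋ. The resulting ε′ is independent of the pair (g₄,θ), so

$$\mathbb E\langle\varepsilon,g\rangle=\mathbb E\langle\varepsilon,g_4\rangle+\mathbb E\langle\varepsilon-\varepsilon',g-g_4\rangle+\mathbb E\langle\varepsilon',g-\theta\rangle.$$

By (7), (9) and Lemma 5, the first two terms sum to at most CA√(qm/n). By Lemma 6, applied conditionally on ℋ, the third is at most (2/γ)(J_n+𝔼B_θ(g)). Using (10) and J_n≤J_m, we get

$$\mathbb E\langle\varepsilon,g\rangle\le CA\big(\sqrt{q/L}+q^{-1/4}\big)+C\sqrt{AJ_m}+CJ_m.$$

The constant C does not depend on q or L. Choose q, and then L, so that the first term is at most A/(2K). The second term is at most A/(2K)+C²KJ_m/2. Since A=ρ+J_m,

$$K\,\mathbb E\langle\varepsilon,g\rangle-\rho\le C_KJ_m.$$

Finally, J_m≤14L^{20}J_n by Lemma 4. ∎

## 5. Proof of Theorem 2

We symmetrize in a form that also serves for Theorem 3. For a bounded random variable X and t≥0, put

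$$[X]_t=\sup\{\mathbb E_QX:\ \mathrm{KL}(Q\|\mathbb P)\le t\}.$$

This functional is monotone and sublinear, and [X]₀=𝔼X. By the data processing inequality, it depends only on the law of X and does not increase under conditional expectation. Conditioning on the event {X>[X]_t} shows that

$$\mathbb P(X>[X]_t)\le e^{-t}.\tag{11}$$

Fix P and a risk minimizer f\*. If there is none, use an α-minimizer; this adds O(α) to the inequalities below, and we let α→0. Put

$$\mathcal L_f=\ell_f-\ell_{f^*},\qquad e_n=e_{P_n},\qquad W=\sup_f\,[P\mathcal L_f-2P_n\mathcal L_f].$$

Since P𝓛_f≥0 and P_n𝓛_f=e_n(f)−e_n(f\*),

$$U_n\le W,\qquad e_n(f^*)\le W/2.\tag{12}$$

Passing to sign labels can only increase [W]_t, by Jensen's inequality. So we assume sign labels when bounding it.

Replace P by an independent empirical measure P′_n, and write

$$P_n'-2P_n=\tfrac32(P_n'-P_n)-\tfrac12(P_n'+P_n).$$

Swap corresponding points of the two samples at random, and use sublinearity. This gives

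$$[W]_t\le\Big[\sup_f\{3\langle\varepsilon,\mathcal L_f\rangle-e_n(f)\}+e_n(f^*)\Big]_t.\tag{13}$$

We use the contraction inequality with offsets [15]. It states that, for λ-Lipschitz functions φ_i and any offset o,

$$\mathbb E\sup_f\Big[\sum_i\varepsilon_i\phi_i(f_i)-o(f)\Big]\le\mathbb E\sup_f\Big[\lambda\sum_i\varepsilon_if_i-o(f)\Big].$$

At t=0, this inequality together with (3), (12) and (13) gives 𝔼W≤𝓡_n(6)+𝔼W/2. Theorem 1 and Proposition 7 now close the chain:

$$cJ_n\le V_n\le\sup_P\mathbb EU_n\le2\mathcal R_n(6)\le CJ_n.\qquad∎$$

## 6. Proof of Theorem 3

**Lemma 8.** Let r>0.

(a) If Ph=0 and |h|≤1−γ/2, then Γ(P,h)≤Cω(r)(1+Ph²/r). In particular, ω(r′)≤C(1+r′/r)ω(r) for all r′>0.

(b) D≤C(1+1/r)ω(r).

(c) If r≤1, then for all P, f and f′,

$$r\,P(\ell_f-\ell_{f'})^2\le C\omega(r)\big(\omega(r)+e_P(f)+e_P(f')\big).$$

*Proof.* (a) For integers |i|<k, put P^i=(1+ih/k)P and h_i=h/(k+ih). Summing second differences gives

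$$\Gamma(P,h)=\sum_{|i|<k}(k-|i|)\,\Gamma(P^i,h_i).$$

We have P^ih_i=0, |h_i|≤2/(γk) and P^ih_i²≤2Ph²/(γk²). So some k with k²≤C(1+Ph²/r) makes every Γ(P^i,h_i) at most ω(r). The weights sum to k².

(b) Apply (a) to uniformly random sign labels at a single point, with h=(1−γ/2)y, and use (4).

(c) Put w=ω(r), e=e_P(f)+e_P(f′), Δ=ℓ_f−ℓ_{f′} and h=Δ−PΔ. Let τ=cr/w. Since |h|≤4D, part (b) gives |τh|≤1/2 for small c.

Bound H((1+τh)P) above using f′, and H((1−τh)P) using f. Together with (a), this gives

$$\tau Ph^2-e\le\Gamma(P,\tau h)\le Cw+Cc\,\tau Ph^2.$$

For small c, it follows that rPh²≤Cw(w+e). Finally, r(PΔ)²≤2rDe≤Cwe by (b). ∎

### Upper bound

We claim that, for all t>0,

$$\mathbb P\big(U_n>C(J_n+\omega(t/n))\big)\le e^{-t}.\tag{14}$$

If t>n, this follows from U_n≤2D and Lemma 8(b). So let t≤n, and put w=ω(t/n).

Take any law Q for the sample and ε with relative entropy at most t. Let g attain the supremum in (13), up to an arbitrarily small error. Apply Lemma 5 under Q, with 𝒢 generated by the sample. The chain rule gives κ≤t.

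Since ε′ is independent of the sample, contraction gives

$$3\mathbb E_Q\langle\varepsilon',\mathcal L_g\rangle\le\tfrac12\mathcal R_n(12)+\tfrac12\mathbb E_Qe_n(g).$$

Lemma 5, followed by Lemma 8(c) applied to P_n, gives

$$3\mathbb E_Q\langle\varepsilon-\varepsilon',\mathcal L_g\rangle\le C\Big(\frac tn\,\mathbb E_QP_n\mathcal L_g^2\Big)^{1/2}\le Cw+\tfrac12\mathbb E_Q[e_n(g)+e_n(f^*)].$$

Insert both estimates in (13), and use Proposition 7 and (12):

$$[W]_t\le C(J_n+w)+\tfrac32[e_n(f^*)]_t\le C(J_n+w)+\tfrac34[W]_t.$$

Now (11) and (12) prove (14).

### Lower bound

Let δ<1/16 and t=log(1/δ). Suppose a proper learner has excess risk at most η with probability at least 1−δ, under every distribution. We show that ω(t/n)≤Cη, and that J_n≤Cη if δ is small enough.

*The term ω.* Suppose Ph=0, |h|≤1/2 and Ph²≤t/(16n), and put P_±=(1±h)P. Then n·KL(P₊‖P₋)≤8nPh²≤t/2. By the Bretagnolle–Huber inequality, the two error probabilities of any test between P₊ⁿ and P₋ⁿ sum to at least ½e^{−t/2}>2δ.

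Every f∈F satisfies e_{P₊}(f)+e_{P₋}(f)≥Γ(P,h). If Γ(P,h)>2η, the learner would give a test with total error at most 2δ, which is impossible. Hence ω(t/(16n))≤2η, and Lemma 8(a) gives ω(t/n)≤Cη.

*The term J_n.* Put b=J_n+η. Since t≥1, Lemma 8(a) gives ω(s/n)≤C(1+s)η for all s>0. So (14) implies 𝔼U_n²≤Cb² for every P.

Fix M≥1 and construct a learner on 2n observations. Run the given learner on the first half, obtaining f₁. Let P_n be the empirical measure of the second half. Return f₁ if e_{P_n}(f₁)≤Mb. Otherwise return some f₂∈F with e_{P_n}(f₂)≤b.

There are three contributions to the expected excess risk.

* If e_P(f₁)≤η and f₁ is returned, the excess risk is at most η.
* The event e_P(f₁)>η has probability at most δ and is independent of the second half. It contributes at most δ(𝔼U_n+2Mb).
* Given the first half, e_{P_n}(f₁) has mean e_P(f₁)+J_n(P). So the event that e_P(f₁)≤η and f₁ is rejected has probability at most 1/M. By Cauchy–Schwarz, it contributes at most M^{−1/2}(𝔼(U_n+2b)²)^{1/2}.

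Theorem 1 and Lemma 4 therefore give

$$cJ_n\le V_{2n}\le\eta+C(M\delta+M^{-1/2})(J_n+\eta).$$

Choose M large and then δ₀ small. For δ≤δ₀, this yields J_n≤Cη.

Thus V_n(δ)≥c(J_n+ω(t/n)). Together with (14), this proves both assertions of Theorem 3. ∎

## 7. Consequences and limits

**Corollary 9 (convex classes).** For the squared loss with |Y|≤B, where B>1, and every convex class F of functions bounded by 1,

$$V_n\asymp\sup_{x_1,\dots,x_n}\ \sup_{f_0\in F}\ \mathbb E\sup_{f\in F}\big[\langle\varepsilon,f-f_0\rangle-\|f-f_0\|^2\big],$$

with constants depending only on B.

*Proof.* Let r(a) denote the right side with a⟨ε,f−f₀⟩ in place of ⟨ε,f−f₀⟩. For a≥a′>0, we have r(a′)≤r(a)≤(a/a′)²r(a′). The second inequality follows by replacing f with f₀+(a′/a)(f−f₀).

Use the normalization ψ(u)=u²/(2B), with γ=1−1/B. Lemma 6 with θ=f₀ gives r(Bγ)≤2BJ_n.

Conversely, let f_ν minimize the ν-risk over the closure of F restricted to the sample. Convexity gives e_ν(f)≥‖f−f_ν‖²/(2B), so 𝓡_n(6)≤r(12B)/(2B). Apply Theorem 2. ∎

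**Corollary 10 (the problem of Lecué and Mendelson).** Let T be a bounded noiseless target, let F be uniformly bounded, and put ℓ_f=(f−T)². Suppose f\* minimizes the risk under a design distribution μ. Let Q={ℓ_f−ℓ_{f\*}: e_μ(f)=0}, with canonical Gaussian process G. Then the minimax excess risk of proper learners, over design distributions and with T fixed, satisfies

$$\liminf_{n\to\infty}\sqrt n\,V_n\ge c\,\mathbb E\sup_{q\in Q}G_q,$$

where c is absolute.

*Proof.* We have J_m(μ)=𝔼 sup_f P_m(ℓ_{f\*}−ℓ_f)≥𝔼 sup_{q∈Q}(−P_mq). Apply Theorem 1. Then use the central limit theorem and Fatou's lemma on finite subsets of Q that contain 0. ∎

This bound has no oscillation factor and no Donsker assumption, and it applies to every proper learner. It is stated in expectation and varies the design, whereas [9] works in probability and perturbs the target.

**The condition B>1 is necessary.** Take B=1, and let F consist of the constants 1 and 1−r, with 0<r<1/n. Always returning 1−r gives excess squared risk at most r².

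Now let Y=−1 with probability 1/(2n), and Y=1 otherwise. With probability at least 1/2, all labels equal 1. In that case ERM returns 1, whose excess risk is 2r/n−r². As r→0, the ratio of the risk of ERM to V_n tends to infinity.

**Properness is necessary.** For the class of two constants ±1, the proper rate is of order n^{−1/2}, while aggregation attains order n^{−1} [7]. Theorems 2 and 3 show that, in the regression setting, any worst-case improvement over ERM by more than a constant factor must come from leaving the class.
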